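\documentclass[11pt, reqno]{amsart}

\usepackage{amssymb}
\usepackage[T1]{fontenc}

\newtheorem*{TheoA}{Theorem A}
\newtheorem*{TheoB}{Theorem B}
\newtheorem{Lemm}{Lemma}
\newtheorem{Propo}{Proposition}
\newtheorem{Coro}{Corollary}
\theoremstyle{definition}
\newtheorem{Rem}{Remark}

\def\B{{\bf B}}
\def\G{{\bf \Gamma}}
\def\Ga{\Gamma}
\def\esp{{\mathbb{E}}}
\def\pb{{\mathbb{P}}}
\def\elaw{\stackrel{d}{=}}

\begin{document}

\title[Convolution identities for the beta prime distribution]{An elementary proof of the convolution identities for the beta prime distribution}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We give a short proof of the two identities in law of Ferreira and Simon for the sum of two independent beta prime random variables. It consists of a change of variables in a double integral, combined with the beta-gamma algebra and the Laplace transform of the L\'evy distribution. No hypergeometric function is needed. The argument treats all parameters at once, so that it also proves the general identity conjectured by these authors.
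\end{abstract}

\maketitle

\section{Introduction}

The beta prime random variable with parameters $a,b>0$ can be defined as the quotient
\begin{equation}
\label{base}
\B'_{a,b}\;\elaw\;\frac{\G_a}{\G_b},
\end{equation}
where $\G_t$ is a gamma variable, with density $x^{t-1}e^{-x}/\Ga(t)$ on $(0,\infty)$. We write $\B_{p,q}$ for a beta variable, with density proportional to $x^{p-1}(1-x)^{q-1}$ on $(0,1)$, and we set $\B_{1/2,0}=1$. In an identity in law, each occurrence of a bold letter stands for a new variable, independent of the others. Variables which have to be used more than once are named by italic capitals.

The Laplace transform of $\B'_{a,b}$ is given by Tricomi's confluent hypergeometric function:
\begin{equation}
\label{LT}
\esp\big[e^{-z\B'_{a,b}}\big]\;=\;\frac{\Ga(a+b)}{\Ga(b)}\,\Psi(a,1-b,z),\qquad z>0.
\end{equation}
Ismail and Kelker \cite{IK} used this formula to show that $\B'_{a,b}$ is self-decomposable. Motivated by monotonicity properties for quotients of $\Psi$ functions, Ferreira and Simon \cite{FS} studied the convolution square of this law and found two exact factorizations. The first one is Theorem A of \cite{FS}.

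\begin{TheoA}
Let $a>0$. Then
$$\B'_{a,1/2}\,+\,\B'_{a,1/2}\;\elaw\;\B'_{2a,1/2}\,\times\Big(1+\sqrt{\B_{a,1/2}}\Big).$$
\end{TheoA}

The second one, Theorem B of \cite{FS}, consists of the cases $a=1-b$ and $a=1/2$ of the next statement. The general case is Conjecture 1 of \cite{FS}.

\begin{TheoB}
Let $a>0$ and $0<b<1/2$. Then
$$\B'_{a,b}\,+\,\B'_{a,b}\;\elaw\;\B'_{2a,b}\,\times\left(1+\sqrt{\frac{\B_{a,1/2}}{\B_{b,1/2-b}}}\right).$$
\end{TheoB}

The proofs in \cite{FS} start from a hypergeometric expression for the density of the sum and go through its Mellin transform. The two cases of Theorem B are treated separately. Between them they require Thomae's relations, quadratic transformations of ${}_2F_1$ and ${}_3F_2$, and reductions of Appell series, followed in each case by a comparison of densities on $(1,2)$ and on $(2,\infty)$. We know of no other proof in the literature, and of no earlier proof of the conjecture.

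In this note we obtain both theorems by one elementary argument. The point is that the parameter $a$ plays no role: one can freeze the numerators in \eqref{base}. We will show that
\begin{equation}
\label{key}
\frac{x}{\G_b}\,+\,\frac{y}{\G_b}\;\elaw\;\frac{1}{\G_b}\,\times\left(x+y+2\sqrt{\frac{xy}{\B_{b,1/2-b}}}\right)
\end{equation}
for all constants $x,y>0$ and $0<b\le1/2$. The theorems follow on replacing $x$ and $y$ by independent gamma variables. For $b=1/2$, the identity \eqref{key} is just the stability of the L\'evy distribution. The idea of freezing the numerators was suggested by the last corollary of \cite{FS}, where Theorem A is rewritten with $(\sqrt{\G_a}+\sqrt{\G_a})^2/\G_{1/2}$ on the right-hand side.

The analytic ingredients are classical. Our two lemmas are probabilistic forms of Macdonald's product formula and of a standard integral for the Bessel function $K_b$, and \eqref{key} amounts to a product formula of Gegenbauer type; see Remark \ref{Bessel} for details and references. We prove them directly, so that Sections 2 and 3 use no property of Bessel functions. Other results on sums of two inverse gamma variables were obtained by Dufresne \cite{Duf} and, for half-integer parameters, by Berg and Vignat \cite{BV}.

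\section{Preliminaries}

We need two standard facts. The first is the beta-gamma algebra: if $X\elaw\G_p$ and $Y\elaw\G_q$ are independent, then
\begin{equation}
\label{BG}
X+Y\,\elaw\,\G_{p+q}\qquad\mbox{and}\qquad\frac{X}{X+Y}\,\elaw\,\B_{p,q}\qquad\mbox{are independent.}
\end{equation}
In particular, $\G_p\elaw\G_{p+q}\times\B_{p,q}$. The second is the Laplace transform of the L\'evy distribution:
\begin{equation}
\label{Levy}
\esp\big[e^{-x/\G_{1/2}}\big]\;=\;\frac{2}{\sqrt{\pi}}\int_0^\infty e^{-w^2-x/w^2}\,dw\;=\;e^{-2\sqrt{x}},\qquad x>0.
\end{equation}
To check \eqref{Levy}, average the integral with its image under $w\mapsto\sqrt{x}/w$, and take $w-\sqrt{x}/w$ as the new variable.

Fix now $b>0$, let $G\elaw\G_b$, and set
$$L(x)\;=\;\esp\big[e^{-x/G}\big]\;=\;\frac{1}{\Ga(b)}\int_0^\infty u^{b-1}e^{-u-x/u}\,du,\qquad x\ge0.$$

\begin{Lemm}
\label{Mac}
For all $x,y>0$,
$$L(x)\,L(y)\;=\;\esp\left[e^{-(x+y)/G}\,L\Big(\frac{xy}{G^2}\Big)\right].$$
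\end{Lemm}

\begin{proof}
All integrals below are over $(0,\infty)^2$ and have positive integrands. We substitute successively $v=m/u$ for fixed $u$, then $u=ms/(m+y)$ for fixed $m$, and then $m=st$ for fixed $s$:
\begin{align*}
\Ga(b)^2L(x)L(y)
&=\iint(uv)^{b-1}\exp\Big(-u-\frac{y}{v}-v-\frac{x}{u}\Big)\,du\,dv\\
&=\iint m^{b-1}\exp\Big(-\frac{(m+y)u}{m}-\frac{m+x}{u}\Big)\,\frac{du}{u}\,dm\\
&=\iint m^{b-1}\exp\Big(-s-\frac{(m+x)(m+y)}{ms}\Big)\,\frac{ds}{s}\,dm\\
&=\iint(st)^{b-1}\exp\Big(-s-\frac{x+y}{s}-t-\frac{xy}{s^2t}\Big)\,ds\,dt.
\end{align*}
Integration in $t$ turns the last line into $\Ga(b)\int_0^\infty s^{b-1}e^{-s}e^{-(x+y)/s}L(xy/s^2)\,ds$, which is $\Ga(b)^2$ times the required expectation.
\end{proof}

\begin{Lemm}
\label{Mix}
Suppose $0<b\le1/2$ and let $B\elaw\B_{b,1/2-b}$. For all $x>0$,
$$L(x)\;=\;\esp\big[e^{-2\sqrt{x/B}}\big].$$
\end{Lemm}

\begin{proof}
We have $G\elaw\G_{1/2}\times B$ with independent factors, by \eqref{BG} if $b<1/2$ and trivially if $b=1/2$. Condition on $B$ and apply \eqref{Levy} at the point $x/B$.
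\end{proof}

\section{Proof of Theorems A and B}

In this section $0<b\le1/2$, and the variables $G\elaw\G_b$ and $B\elaw\B_{b,1/2-b}$ are independent.

\begin{Propo}
\label{Inv}
The identity \eqref{key} holds for all $x,y>0$.
\end{Propo}

\begin{proof}
Let $z>0$. By Lemma \ref{Mac}, and then by Lemma \ref{Mix} conditionally on $G$,
$$L(zx)\,L(zy)\;=\;\esp\left[e^{-z(x+y)/G}\,L\Big(\frac{z^2xy}{G^2}\Big)\right]\;=\;\esp\left[\exp\Big(-z\,\frac{x+y+2\sqrt{xy/B}}{G}\Big)\right].$$
Thus the two sides of \eqref{key} have the same Laplace transform.
\end{proof}

We can now prove the theorems. Let $a,a'>0$, and take $X\elaw\G_a$ and $Y\elaw\G_{a'}$ such that $X,Y,G,B$ are independent. Put $S=X+Y$ and $U=X/S$. By \eqref{base} and Proposition \ref{Inv}, applied conditionally on $(X,Y)$,
\begin{equation}
\label{general}
\B'_{a,b}\,+\,\B'_{a',b}\;\elaw\;\frac{X+Y+2\sqrt{XY/B}}{G}\;=\;\frac{S}{G}\,\times\left(1+\sqrt{\frac{4U(1-U)}{B}}\right).
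\end{equation}
By \eqref{BG}, the variables $S/G$, $U$ and $B$ are independent, with $S/G\elaw\B'_{a+a',b}$ and $U\elaw\B_{a,a'}$.

Take finally $a'=a$. The density of $U$ is proportional to $(u(1-u))^{a-1}$, and the two-to-one map $u\mapsto w=4u(1-u)$ satisfies $|dw/du|=4\sqrt{1-w}$. Hence $4U(1-U)$ has a density proportional to $w^{a-1}(1-w)^{-1/2}$ on $(0,1)$, that is,
$$4U(1-U)\;\elaw\;\B_{a,1/2}.$$
Therefore \eqref{general} is Theorem B when $b<1/2$. When $b=1/2$ we have $B=1$, and it is Theorem A. \qed

\begin{Rem}
\label{Bessel}
(a) In terms of the modified Bessel function,
\begin{equation}
\label{LK}
L(x)\;=\;\frac{2}{\Ga(b)}\,x^{b/2}K_b(2\sqrt{x}).
\end{equation}
Lemma \ref{Mac} is then Macdonald's formula \cite[\S13.71]{W}
$$K_b(p)K_b(q)\;=\;\frac12\int_0^\infty\exp\Big(-\frac{w}{2}-\frac{p^2+q^2}{2w}\Big)\,K_b\Big(\frac{pq}{w}\Big)\,\frac{dw}{w},$$
whose classical proof also proceeds by a change of variables in a double integral. For $y=1$, our substitution sends $(1/v,u)$ to $(s,t)$ by the map $(\xi,\eta)\mapsto(\xi+\eta,\,1/\xi-1/(\xi+\eta))$ of the Matsumoto--Yor property; see \cite{LW} and the references there.

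(b) For $b<1/2$, the variable $B^{-1/2}$ has a density proportional to $(t^2-1)^{-b-1/2}$ on $(1,\infty)$. So Lemma \ref{Mix} is the usual representation of $K_{-b}=K_b$ as a Laplace integral over $(1,\infty)$; see \cite[\S6.15]{W}. Likewise, Proposition \ref{Inv} says that $(pq)^bK_b(p)K_b(q)$ is a constant multiple of
$$\int_1^\infty w^bK_b(w)\,(t^2-1)^{-b-1/2}\,dt,\qquad w=\sqrt{p^2+q^2+2pqt}.$$
This is a hyperbolic counterpart of Gegenbauer's product formula for $J_\nu$, which underlies Kingman's convolution \cite{Ki}. We claim no novelty for it as a Bessel identity; see Durand \cite{Dur} for product formulas of this type for functions of the second kind. The contribution of this note is the reduction of Theorems A and B to it.
\end{Rem}

\section{Miscellaneous}

The two observations in this section are not needed for the main results.

\subsection{Complete monotonicity}
The identity \eqref{general} holds for unequal parameters $a,a'$. Combined with the self-decomposability argument of \cite[Corollary 1]{FS}, it gives the following result. The case $a=a'$ proves the part $c\in[1/2,1]$ of Conjecture 2 in \cite{FS}; we do not address the remaining values of $c$.

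\begin{Coro}
Let $a,a'>0$ and $c\in[1/2,1]$. Then
$$z\;\mapsto\;\frac{\Psi(a,c,z)\,\Psi(a',c,z)}{\Psi(a+a',c,z)}$$
is completely monotone on $(0,\infty)$.
\end{Coro}

\begin{proof}
Complete monotonicity is preserved by pointwise limits, so we may assume $b=1-c>0$. Let $\phi$ be the Laplace transform of $\B'_{a+a',b}$, and let $R\ge1$ be the last factor in \eqref{general}. By \eqref{LT} and \eqref{general}, the quotient is a positive constant times $\esp[\phi(Rz)/\phi(z)]$. Every beta prime law is self-decomposable \cite{IK}, which means here that for each $r\ge1$ the function $z\mapsto\phi(rz)/\phi(z)$ is the Laplace transform of a probability measure on $[0,\infty)$. A mixture of such functions is completely monotone.
\end{proof}

\subsection{The case $b>1/2$}
Lemma \ref{Mac} holds for every $b>0$, and the restriction $b\le1/2$ enters only through Lemma \ref{Mix}. It cannot be removed from \eqref{key} by changing the second factor.

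\begin{Propo}
If $b>1/2$, there is no positive random variable $Z$, independent of $\G_b$, such that $1/\G_b+1/\G_b\elaw Z/\G_b$.
\end{Propo}

\begin{proof}
Such a variable would satisfy $L(x)^2=\esp[L(xZ)]$ for all $x>0$. By \eqref{LK} and the estimate $K_b(w)\sim\sqrt{\pi/(2w)}\,e^{-w}$ as $w\to\infty$ (see \cite[\S7.23]{W}), we have
$$L(x)\;\sim\;\frac{\sqrt{\pi}}{\Ga(b)}\,x^{b/2-1/4}e^{-2\sqrt{x}},\qquad x\to\infty.$$
Since $L$ decreases, $\pb[Z\le r]\le L(x)^2/L(rx)$, and this tends to $0$ for each $r\in(0,4)$. Hence $Z\ge4$ almost surely, and $L(x)^2\le L(4x)$ for all $x>0$. But $L(x)^2/L(4x)$ is of order $x^{b/2-1/4}$ at infinity, and is therefore unbounded.
\end{proof}

\end{document}
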